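\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbf{R}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\PT}{\mathcal{P}^1\mathcal{T}}
\newcommand{\PM}{\mathcal{P}^1\mathcal{M}}

\begin{document}

\title[A short proof of earthquake asymmetry]
{A short proof of the asymmetry of the earthquake flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Arana-Herrera and Wright on the
normalizer of the earthquake flow among orbifold automorphisms. The proof
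needs no classification of minimal sets, no McShane identity, and no ergodic
theory. Their place is taken by one classical length estimate. We also make a
necessary correction to the statement: passing to the mirror image of a
surface reverses the flow, and the normalizer is generated by the flow and
this involution.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection*{Context.}
Fix a closed oriented surface of genus $g\geq 2$, with Teichm\"uller space
$\T_g$, space of measured laminations $\ML_g$, and mapping class group
$\Mod_g$. Thurston's earthquake flow $E_t$ acts on
\[
\PT_g=\{(X,\lambda)\in\T_g\times\ML_g:\ell_\lambda(X)=1\}
\]
by shearing $X$ to the left along $\lambda$, and it descends to
$\PM_g=\PT_g/\Mod_g$. Mirzakhani \cite{Mir08} found a measurable conjugacy
from this flow to the Teichm\"uller horocycle flow, which Calderon and Farre
\cite{CF24} extended to a bijection. Arana-Herrera and Wright \cite{AHW}
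proved that no conjugacy can be an orbifold isomorphism, by showing that the
earthquake flow has too few symmetries. The purpose of this paper is to
simplify their proof, which is the only one we know of.

\subsection*{Asymmetry.}
As in \cite{AHW}, an \emph{orbifold automorphism} of $\PM_g$ is a map induced
by a homeomorphism $\widehat F$ of $\PT_g$ such that
$\widehat F\circ\phi=\rho(\phi)\circ\widehat F$ for some automorphism $\rho$
of $\Mod_g$ and all $\phi\in\Mod_g$. An orbifold automorphism $F$
\emph{normalizes} the flow if there is a real number $c\neq0$, its
\emph{factor}, such that
\begin{equation}\label{eq:norm}
F\circ E_t=E_{ct}\circ F\qquad\text{for all }t\in\bR.
\end{equation}

The maps $E_t$ are examples, with factor $1$. For another example, let $\psi$
be an orientation reversing element of the extended mapping class group
$\Mod_g^\pm$. Its action on $\PT_g$ is equivariant with respect to
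$\rho(\phi)=\psi\phi\psi^{-1}$, so it induces an orbifold automorphism $R$ of
$\PM_g$. This is the involution sending each surface to its mirror image. It
exchanges left and right, and so has factor $-1$.

\begin{theorem}\label{thm:main}
Let $F$ be an orbifold automorphism of $\PM_g$ that normalizes the earthquake
flow with factor $c$. Then, for some $t_0\in\bR$, either $c=1$ and
$F=E_{t_0}$, or $c=-1$ and $F=R\circ E_{t_0}$.
\end{theorem}

The Teichm\"uller geodesic flow rescales the horocycle flow by every positive
factor, so we recover \cite[Theorem 1.2]{AHW}.

\begin{corollary}
No orbifold isomorphism conjugates the earthquake flow to the Teichm\"uller
horocycle flow.
\end{corollary}

\subsection*{A remark on the statement.}
Theorem \ref{thm:main} is \cite[Theorem 1.4]{AHW}, except that the alternative
$c=-1$ is missing there. (We refer throughout to the arXiv version.) The
example $R$ shows that this alternative cannot be omitted and that, contrary
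to \cite[Remark 1.6]{AHW}, the flow is conjugate to its inverse. The
discrepancy arises in \cite[\S3]{AHW}, where a lift $\widehat F$ is replaced
by $\psi^{-1}\circ\widehat F$ for some $\psi\in\Mod^\pm_g$. When $\psi$
reverses orientation, the new map lifts $R\circ F$ rather than $F$. The
original conclusion, that $F$ belongs to the flow, holds whenever $c>0$, and
also whenever $F$ has a lift commuting with $\Mod_g$.

\subsection*{Outline of the proof.}
We work in $\PT_g$, where a closed orbit remembers the mapping class that
closes it up. Ivanov's theorem on the automorphisms of $\Mod_g$ reduces the
problem to maps $F$ that commute with $\Mod_g$. There are then four steps.
\begin{enumerate}
\setlength{\itemsep}{4pt}
\item In Proposition \ref{prop:closed} we solve the equation
$E_t(p)=\phi(p)$ when $\phi$ is a product of Dehn twists about one or two
disjoint curves.
\item The map $F$ takes solutions to solutions. In Proposition
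\ref{prop:curves} we deduce that $c=1$ and that $F$ preserves each orbit
whose lamination is a simple closed curve.
\item In Proposition \ref{prop:constant} we use the earthquake theorem to
show that continuous invariant functions are constant.
\item In Proposition \ref{prop:equivariant} we conclude that $F$ moves every
point along its orbit by the same amount.
\end{enumerate}

Several ideas are taken from \cite{AHW}: comparing periods on two-component
multi-curves that converge to a single curve, excluding $c\neq1$ by the collar
lemma, and studying the displacement of $F$ along orbits. The savings are as
follows. Step (1) makes it unnecessary to classify compact minimal sets by the
method of Smillie and Weiss \cite{SW04}, to count dimensions, or to build an
automorphism of the curve complex. It also yields equalities of lengths where
\cite{AHW} has inequalities, which removes the generalized McShane identity.
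Step (3) replaces Mirzakhani's ergodicity theorem. It is in the spirit of
Eberlein's duality argument for geodesic flows \cite{Ebe72}.

\section{Detecting Dehn twists with a length estimate}

A \emph{curve} is an isotopy class of essential simple closed curves, and
$T_\alpha$ is the Dehn twist about the curve $\alpha$, taken in the direction
of the flow. This section is devoted to the following statement.

\begin{proposition}\label{prop:closed}
Let $\alpha,\beta$ be distinct disjoint curves, and let
$\phi=T_\alpha^mT_\beta^n$ with $m\geq1$ and $n\geq0$. For
$(X,\lambda)\in\PT_g$ and $t\in\bR$, we have $E_t(X,\lambda)=\phi(X,\lambda)$
if and only if
\[
t>0\qquad\text{and}\qquad
t\lambda=m\,\ell_\alpha(X)\,\alpha+n\,\ell_\beta(X)\,\beta .
\]
\end{proposition}

We first recall some standard facts \cite{FM12,Ker83,Ker85}. The intersection
numbers $i(\cdot,\beta)$ with curves separate the points of $\ML_g$ and define
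its topology. For $\lambda\neq0$ write
\[
[X,\lambda]=(X,\lambda/\ell_\lambda(X))\in\PT_g .
\]
This point depends continuously on $X$ and on the projective class of
$\lambda$. The points $[X,\alpha]$ with $\alpha$ a non-separating curve are
dense in $\PT_g$.

Let $E_{t\lambda}X$ denote the time $t$ earthquake of $X$ along $\lambda$, so
that $E_t(X,\lambda)=(E_{t\lambda}X,\lambda)$. It is continuous in
$(t,\lambda,X)\in\bR\times\ML_g\times\T_g$. For $\psi\in\Mod_g^\pm$ we have
$\psi\circ E_t=E_{\pm t}\circ\psi$, with the sign $+$ exactly when $\psi$
preserves orientation. An earthquake along a weighted multi-curve is the
product of the commuting Fenchel--Nielsen twists about its components. In
particular $T_\alpha X=E_{\ell_\alpha(X)\alpha}X$.

Our main tool is a well known estimate; compare \cite[\S7]{BS09}. It comes
from the triangle inequality, and we include a proof in Appendix
\ref{app:estimate}.

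\begin{lemma}\label{lem:estimate}
For all $X\in\T_g$, $\lambda\in\ML_g$, $t\in\bR$, and every curve $\beta$,
\[
\bigl|\,\ell_\beta(E_{t\lambda}X)-|t|\,i(\lambda,\beta)\,\bigr|
\leq\ell_\beta(X).
\]
\end{lemma}

Applying the lemma twice gives the form we will use: for every curve $\beta$,
\begin{equation}\label{eq:key}
E_{t\lambda}X=E_{s\mu}Y\quad\Longrightarrow\quad
\bigl|\,|t|\,i(\lambda,\beta)-|s|\,i(\mu,\beta)\,\bigr|
\leq\ell_\beta(X)+\ell_\beta(Y).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:closed}]
Set $\nu=m\ell_\alpha(X)\alpha+n\ell_\beta(X)\beta$. Then $\phi\nu=\nu$ and
$\phi^kX=E_{k\nu}X$ for all $k\in\bZ$. This shows that the condition is
sufficient.

Conversely, suppose $E_t(X,\lambda)=\phi(X,\lambda)$. Since $\phi$ commutes
with the flow, $E_{kt\lambda}X=\phi^kX=E_{k\nu}X$ for all $k\geq1$. Apply
\eqref{eq:key}, divide by $k$, and let $k\to\infty$. We find that $|t|\lambda$
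and $\nu$ have the same intersection number with every curve, so
$|t|\lambda=\nu$. If $t$ were negative we would have $E_{-\nu}X=E_\nu X$, but
these surfaces have different twist coordinates about $\alpha$.
\end{proof}

\section{Reading lengths from periods}

An \emph{equivariant normalizer} is a homeomorphism $F$ of $\PT_g$ that
commutes with $\Mod_g$ and satisfies \eqref{eq:norm} for some $c\neq 0$. Our
next goal is the following.

\begin{proposition}\label{prop:curves}
Every equivariant normalizer $F$ has factor $c=1$. Moreover, for every
$X\in\T_g$ and every curve $\alpha$, the point $F[X,\alpha]$ lies on the
earthquake orbit of $[X,\alpha]$.
\end{proposition}

We begin by determining lengths in the complement of $\alpha$.

\begin{lemma}\label{lem:lengths}
The factor $c$ is positive. For every $X$ and $\alpha$ we have
$F[X,\alpha]=[Y,\alpha]$, where $Y$ satisfies
\[
\ell_\beta(Y)=\sqrt c\;\ell_\beta(X)
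\qquad\text{for every curve $\beta$ with }i(\alpha,\beta)=0 .
\]
\end{lemma}

\begin{proof}
For $p\in\PT_g$ and $\phi\in\Mod_g$, the hypotheses on $F$ give
\begin{equation}\label{eq:transport}
E_t(p)=\phi(p)\quad\Longrightarrow\quad E_{ct}(F(p))=\phi(F(p)).
\end{equation}
Take $p=[X,\alpha]$, $\phi=T_\alpha$ and $t=\ell_\alpha(X)^2$, and write
$F(p)=(Y,\mu)$. Proposition \ref{prop:closed} shows that $c>0$ and that
$c\,\ell_\alpha(X)^2\mu=\ell_\alpha(Y)\,\alpha$. Thus $F(p)=[Y,\alpha]$, and
taking lengths on $Y$ gives $\ell_\alpha(Y)=\sqrt c\,\ell_\alpha(X)$. This
settles the case $\beta=\alpha$. It also shows that the lamination of
$F(X,\lambda)$ is $\lambda/\sqrt c$ when $\lambda$ is a weighted curve. By
density, the same holds for all $(X,\lambda)\in\PT_g$.

Now let $\beta\neq\alpha$ be disjoint from $\alpha$. For $m\geq1$ define
$t_m>0$ and $(X,\lambda_m)\in\PT_g$ by
\[
t_m\lambda_m=m\,\ell_\alpha(X)\,\alpha+\ell_\beta(X)\,\beta,
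\]
and write $F(X,\lambda_m)=(Y_m,\lambda_m/\sqrt c)$. Proposition
\ref{prop:closed} and \eqref{eq:transport}, with $\phi=T_\alpha^mT_\beta$,
give
\[
\sqrt c\;t_m\lambda_m=m\,\ell_\alpha(Y_m)\,\alpha+\ell_\beta(Y_m)\,\beta .
\]
Comparing the weights of $\beta$, we obtain
$\ell_\beta(Y_m)=\sqrt c\,\ell_\beta(X)$. As $m\to\infty$ we have
$(X,\lambda_m)\to[X,\alpha]$ and hence $Y_m\to Y$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:curves}]
Suppose $c\neq1$. Since $F^{-1}$ has factor $1/c$, we may assume $0<c<1$.
Choose two intersecting curves that are both disjoint from a curve $\alpha$.
By Lemma \ref{lem:lengths}, both of their lengths tend to zero along the
sequence $F^k[X,\alpha]$. The collar lemma forbids this, so $c=1$.

It remains to show that the surface $Y$ of Lemma \ref{lem:lengths} is a twist
of $X$ about $\alpha$. We use the argument behind the $9g-9$ theorem
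\cite[Theorem 10.7]{FM12}. Extend $\alpha$ to a pants decomposition $P$. Its
curves have the same lengths on $X$ and $Y$, so $Y$ is obtained from $X$ by
twisting some distance $s_\gamma\in\bR$ about each $\gamma\in P$.

Fix $\gamma\neq\alpha$ in $P$, and choose a curve $\delta$ that crosses
$\gamma$ and no other curve of $P$. The function
$f(s)=\ell_\delta(E_{s\gamma}X)$ is strictly convex
\cite[Theorem 1]{Ker83}. The curves $\delta$ and $T_\gamma^{-1}\delta$ are
disjoint from $\alpha$, so each has the same length on $Y$ as on $X$. Twists
about the other curves of $P$ do not affect these lengths. With
$L=\ell_\gamma(X)$, we therefore have
\[
f(s_\gamma)=f(0)\qquad\text{and}\qquad f(s_\gamma+L)=f(L).
\]
Since $s\mapsto f(s+L)-f(s)$ is strictly increasing, $s_\gamma=0$. Hence
$Y=E_{s_\alpha\alpha}X$.
\end{proof}

\section{Invariant functions via the earthquake theorem}

The next statement follows from the ergodicity of the earthquake flow
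\cite{Mir08}, but it has a short direct proof.

\begin{proposition}\label{prop:constant}
A continuous function $\tau\colon\PT_g\to\bR$ that is invariant under both
$\Mod_g$ and the earthquake flow is constant.
\end{proposition}

We use the existence part of Thurston's earthquake theorem
\cite[Theorem 2]{Ker83}: for any $X,Z\in\T_g$ there is $\lambda\in\ML_g$,
non-zero if $X\neq Z$, such that $E_\lambda X=Z$.

\begin{proof}[Proof of Proposition \ref{prop:constant}]
Fix $X,Y\in\T_g$ and a curve $\alpha$. For $n\geq1$ choose $\lambda_n$ with
$E_{\lambda_n}X=T_\alpha^nY$, and put $\mu_n=T_\alpha^{-n}\lambda_n$. Then
\[
E_{\lambda_n}X=T_\alpha^nY=E_{n\ell_\alpha(Y)\alpha}Y,
\qquad
E_{-\mu_n}Y=T_\alpha^{-n}X=E_{-n\ell_\alpha(X)\alpha}X .
\]
Applying \eqref{eq:key} to each equation and dividing by $n$, we see that
$\lambda_n/n\to\ell_\alpha(Y)\alpha$ and $\mu_n/n\to\ell_\alpha(X)\alpha$. For
large $n$, the two invariance properties give
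\[
\tau[X,\lambda_n]=\tau[T_\alpha^nY,\lambda_n]=\tau[Y,\mu_n].
\]
In the limit, $\tau[X,\alpha]=\tau[Y,\alpha]$. Thus $\tau[X,\alpha]$ depends
only on $\alpha$. Since $\Mod_g$ acts transitively on non-separating curves,
$\tau$ is constant on a dense set, and hence everywhere.
\end{proof}

\section{The normalizer of the earthquake flow}

We first finish the equivariant case.

\begin{proposition}\label{prop:equivariant}
Every equivariant normalizer $F$ equals $E_{t_0}$ for some $t_0\in\bR$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:estimate}, along each orbit in $\PT_g$ some curve has
unbounded length, so no orbit in $\PT_g$ is periodic. Let $D$ be the set of
points $p$ such that $F(p)=E_{\tau(p)}(p)$ for some, necessarily unique,
number $\tau(p)$. By Proposition \ref{prop:curves}, $D$ is dense.

Suppose $p_n=(X_n,\lambda_n)\in D$ converges to $p=(X,\lambda)$. Write
$F(p_n)=(Y_n,\lambda_n)$, and choose a curve $\beta$ with
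$i(\lambda,\beta)>0$. By Lemma \ref{lem:estimate},
\[
|\tau(p_n)|\;i(\lambda_n,\beta)\leq\ell_\beta(X_n)+\ell_\beta(Y_n).
\]
Since $X_n$ and $Y_n$ converge, the sequence $\tau(p_n)$ is bounded. Each of
its accumulation points $t$ satisfies $F(p)=E_t(p)$. Hence $p\in D$ and
$\tau(p_n)\to\tau(p)$.

It follows that $D=\PT_g$ and that $\tau$ is continuous. The map $F$ commutes
with $\Mod_g$ and, since $c=1$, with the flow. By uniqueness $\tau$ is
invariant under both, so it is constant by Proposition \ref{prop:constant}.
\end{proof}

To pass to general orbifold automorphisms we need one fact from group theory.
It is used in place of the theorem of Ivanov on the curve complex that is
invoked in \cite{AHW}.

\begin{theorem}[Ivanov \cite{Iva88}, McCarthy \cite{McC86}]\label{thm:aut}
Let $g\geq2$. For every automorphism $\rho$ of $\Mod_g$ there is
$\psi\in\Mod_g^\pm$ such that, for all $\phi\in\Mod_g$, the elements
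$\rho(\phi)$ and $\psi\phi\psi^{-1}$ agree modulo the center of $\Mod_g$.
\end{theorem}

The center is trivial for $g\geq3$. For $g=2$ it is generated by the
hyperelliptic involution, which acts trivially on $\PT_2$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\widehat F$ be a lift of $F$ that is equivariant with respect to $\rho$.
For each $p\in\PT_g$, the path $t\mapsto E_{-ct}(\widehat F(E_t(p)))$ stays in
the $\Mod_g$-orbit of $\widehat F(p)$. This orbit is discrete, so the path is
constant. Thus $\widehat F$ also satisfies \eqref{eq:norm}.

Take $\psi$ as in Theorem \ref{thm:aut}, and let $\varepsilon=1$ if $\psi$
preserves orientation and $\varepsilon=-1$ otherwise. Then
$\psi^{-1}\circ\widehat F$ is an equivariant normalizer with factor
$\varepsilon c$. Propositions \ref{prop:curves} and \ref{prop:equivariant}
give $c=\varepsilon$ and $\widehat F=\psi\circ E_{t_0}$. On $\PM_g$, the class
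$\psi$ induces the identity if $\varepsilon=1$ and induces $R$ if
$\varepsilon=-1$.
\end{proof}

\appendix
\section{The length estimate}\label{app:estimate}

\begin{proof}[Proof of Lemma \ref{lem:estimate}]
By density and continuity, and after rescaling $t$, we may assume that
$\lambda$ is a curve $\gamma$ of weight one. Put $Z=E_{t\gamma}X$ and
$k=i(\gamma,\beta)$. If $k=0$, then $\ell_\beta(Z)=\ell_\beta(X)$ and we are
done. Otherwise $\gamma$ cuts the geodesic $\beta$ on $X$ into $k$ arcs. On
$Z$, these arcs and $k$ segments of length $|t|$ along $\gamma$ form a loop in
the class $\beta$. Hence $\ell_\beta(Z)\leq\ell_\beta(X)+k|t|$.

For the other inequality, lift this loop to a bi-infinite path in the
universal cover of $Z$. For each $j\in\bZ$ the path runs along a lift $g_j$ of
$\gamma$ from a point $x_j$ to a point $y_j$, and then follows a geodesic arc
to $x_{j+1}$. Each $g_j$ separates $g_{j-1}$ from $g_{j+1}$, and the deck
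transformation of the loop takes $g_j$ to $g_{j+k}$. Its axis $A$ therefore
crosses the $g_j$ in order, at points $z_j$.

Let $u_j$ and $v_j$ be the signed distances along $g_j$ from $z_j$ to $x_j$
and to $y_j$, counted positively to the left of $A$. All the shears have the
same direction, so $v_j-u_j$ is independent of $j$ and has absolute value
$|t|$. We claim that
\[
|v_j-u_{j+1}|\leq d(y_j,x_{j+1})+d(z_j,z_{j+1}).
\]
If $v_ju_{j+1}\geq0$, the left side is $|d(y_j,z_j)-d(x_{j+1},z_{j+1})|$, and
the claim is the triangle inequality. Otherwise the arc from $y_j$ to
$x_{j+1}$ crosses $A$ at a point $w$ between $z_j$ and $z_{j+1}$. The claim
then follows by adding
\[
|v_j|\leq d(y_j,w)+d(w,z_j)
\qquad\text{and}\qquad
|u_{j+1}|\leq d(x_{j+1},w)+d(w,z_{j+1}).
\]
Since $u_{k+1}=u_1$, summing over one period gives
\[
k|t|=\Bigl|\sum_{j=1}^k(v_j-u_{j+1})\Bigr|
\leq\ell_\beta(X)+\ell_\beta(Z).\qedhere
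\]
\end{proof}

\end{document}
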